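\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Ug}{\mathcal U_{\beta^\gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Growth of hypercyclic entire functions]{Growth of hypercyclic entire functions: optimal rates for convolution operators, from hypercyclicity to frequent hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-scalar convolution operator $\Phi(D)$ on $H(\C^d)$, we determine how slowly its hypercyclic and frequently hypercyclic functions can grow, and we do the same along the intermediate scale of Mouze and Munnier. When $|\Phi(0)|>1$ the critical exponential type is zero, although no unimodular eigenvector has small type. In that case we obtain the least growth of hypercyclic functions with its exact constant.
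\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a Fr\'echet space $X$. For $x\in X$ and a non-empty open set $U\subset X$, put $N(x,U)=\{n\in\mathbb N: T^nx\in U\}$. The vector $x$ is \emph{hypercyclic} if all these sets are infinite, \emph{$\mathcal U$-frequently hypercyclic} if they all have positive upper density \cite{Sh2}, and \emph{frequently hypercyclic} if they all have positive lower density \cite{BG}. The book \cite{BM} gives an account of the theory. Mouze and Munnier \cite{MM} joined the first two notions by means of the densities
\[
\overline d_{\beta^\gamma}(A)=\limsup_{n\to\infty}\frac{\sum_{l\le n,\ l\in A}e^{l^\gamma}}{\sum_{l\le n}e^{l^\gamma}},\qquad 0\le\gamma\le1 .
\]
A vector is \emph{$\Ug$-frequently hypercyclic} if $\overline d_{\beta^\gamma}(N(x,U))>0$ for every $U$. This means $\mathcal U$-frequently hypercyclic for $\gamma=0$ and hypercyclic for $\gamma=1$. They found how the least growth of such vectors depends on $\gamma$ for a family of weighted Taylor shifts, and Mouze \cite{Mo} did the same for the differentiation operator. Upper bounds for general chaotic shifts are given in \cite{AGE}.

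Here we consider the whole class of convolution operators on the space $H(\C^d)$ of entire functions. From now on $\Phi$ is a non-constant entire function of exponential type on $\C^d$ and
\[
T=\Phi(D),\qquad\text{so that}\qquad Te_\lambda=\Phi(\lambda)e_\lambda,\qquad e_\lambda(z)=e^{\lambda_1z_1+\dots+\lambda_dz_d}.
\]
These are the non-scalar operators commuting with translations, and Godefroy and Shapiro \cite{GS} proved that they are all hypercyclic. We write $B_r$ for the closed Euclidean ball of center $0$ and radius $r$, and $M(f,r)=\max_{B_r}|f|$. The letter $\varphi$ always denotes a function $[1,\infty)\to[0,\infty)$ tending to infinity. For the two classical examples the following is known.

\begin{theorem}[\cite{GE,Sh1,BBG,DS,DR}]\label{old1}
Let $d=1$ and let $\varphi$ be arbitrary.
\begin{enumerate}
\item The operator $D$ has a hypercyclic function with $M(f,r)=O(\varphi(r)r^{-1/2}e^r)$ and none with $M(f,r)=O(r^{-1/2}e^r)$. It has a frequently hypercyclic function with $M(f,r)=O(r^{-1/4}e^r)$, and the exponent $1/4$ is best possible.
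\item The translation $e^D$ has a hypercyclic function with $M(f,r)=O(r^{\varphi(r)})$.
\end{enumerate}
\end{theorem}

For a general symbol, the known constructions start from the level set $\{|\Phi|=1\}$, which provides the unimodular eigenvectors. They are due to Bernal-Gonz\'alez and Bonilla, to Bonilla and Grosse-Erdmann, and to Beise and M\"uller; see also \cite{CS,MPS}.

\begin{theorem}[\cite{BeBo,BoGE,BeMu}]\label{old2}
Let $\tau_0$ be the distance from $0$ to $\{|\Phi|=1\}$.
\begin{enumerate}
\item For each $\eps>0$, $T$ has a frequently hypercyclic function of exponential type at most $\tau_0+\eps$.
\item If $d=1$ and $|\Phi(\lambda_0)|=1$, then $T$ has hypercyclic functions of the form $e_{\lambda_0}g$ with $g$ of exponential type zero, but no frequently hypercyclic function of this form.
\end{enumerate}
\end{theorem}

Three questions arise. Is $\tau_0$ really the critical type? What is the optimal growth beyond the type? And how does it depend on the frequency of the visits? The first one has a negative answer. We show that the critical type is
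\[
\tau=\min\{r\ge0: M(\Phi,r)\ge1\},
\]
which equals $\tau_0$ if $|\Phi(0)|\le1$ but vanishes if $|\Phi(0)|>1$. To answer the other two we divide the symbols into four classes. We call $\Phi$
\begin{itemize}
\item \emph{expanding} if $|\Phi(0)|>1$;
\item \emph{neutral} if $|\Phi(0)|=1$;
\item \emph{contracting} if $|\Phi(0)|<1$ and $W=\{w\in\Phi(B_\tau):|w|=1\}$ is finite;
\item \emph{of MacLane type} if $|\Phi(0)|<1$ and $W$ is infinite.
\end{itemize}
For $d=1$ the last class consists of the monomials. Indeed $|\Phi|$ is then equal to $1$ on the whole circle of radius $\tau$, and an entire finite Blaschke product is a monomial. If $|\Phi(0)|\ge1$ we put $W=\{\Phi(0)\}$ and write
\begin{equation}\label{Psi}
\log\frac{\Phi(\lambda)}{\Phi(0)}=\Psi(\lambda)+O(|\lambda|^{k+1}),\qquad \psi=M(\Psi,1),\qquad \kappa=\log|\Phi(0)|,
\end{equation}
where $\Psi\ne0$ is a homogeneous polynomial of degree $k\ge1$. For contracting symbols we put $k=1$ and $\kappa=0$. Our results give the critical size of $\log M(f,r)-\tau r$ as follows.

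\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{l|c|c|c}
 & hypercyclic & $\Ug$, $0<\gamma<1$ & ($\mathcal U$-)frequent\\ \hline
expanding & $\displaystyle\Big(\frac{\kappa}{2k\psi\log r}\Big)^{1/k}r$ & of order $\dfrac{r}{(\log r)^{1/k}}$ & $\eps r$\\
neutral & $\varphi(r)\log r$ & $\eps\big(r^{k(1-\gamma)}\log r\big)^{\frac1{k(1-\gamma)+\gamma}}$ & $\eps r$\\
contracting & $\varphi(r)\log r$ & $\eps\, r^{1-\gamma}\log r$ & $\eps r$
\end{tabular}
\end{center}

\noindent Every $\varphi$ and every $\eps>0$ is allowed, whereas $\varphi$ cannot be replaced by a constant, nor $\eps$ by a function tending to $0$. The three columns are Theorems \ref{thmHC}, \ref{thmPath} and \ref{thmFHC}. For symbols of MacLane type, all the notions have a critical size between $-C\log r$ and $\varphi(r)\log r$ (Theorem \ref{thmM}). Thus these are the only symbols for which a frequently hypercyclic function attains the critical type.

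In the expanding case with $0<\gamma<1$, the path from hypercyclicity to $\mathcal U$-frequent hypercyclicity shows in the constant. Theorem \ref{thmConst} computes it for all polynomial symbols, and for all symbols of one variable with $\log M(\Phi,r)$ comparable to a power of $r$. For example, if $Tf(z)=af(z+1)$ with $|a|>1$, then
\[
\min_f\ \limsup_{r\to\infty}\frac{\log r}{r}\log M(f,r)=\frac{\log|a|}{2\gamma},\qquad 0<\gamma\le1,
\]
where $f$ runs over the $\Ug$-frequently hypercyclic functions. We leave open two finer points: this constant for the remaining expanding symbols, which we only bound above and below, and the exact power of $r$ for symbols of MacLane type when $d\ge2$.

Some parts of the table were known. For $|\Phi(0)|\le1$, the existence statements of the last column are Theorem \ref{old2}, and those of the first column go back essentially to \cite{DR,CS,BeMu}. The absence of frequently hypercyclic functions of type zero in one variable is in \cite{BeMu}. To our knowledge the rest is new. Rudin--Shapiro polynomials, which drive the constructions of \cite{DS,MM}, play no role here. We use a duality argument that reduces all three rows to estimates of harmonic measure.

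Section \ref{sHC} sets up this method and treats hypercyclic functions. Section \ref{sFHC} deals with frequently and $\mathcal U$-frequently hypercyclic functions, Section \ref{sPath} with the intermediate notions, and Section \ref{sConst} with the constant in the expanding case. The letter $C$ denotes positive constants that may change from line to line, and $A\asymp B$ means that $A/B$ lies between two positive constants.

\section{Growth of hypercyclic functions}\label{sHC}

\subsection{Some tools}
For a polynomial $h$ and $f\in H(\C^d)$ put $\langle h,f\rangle=h(D)f(0)$. For $s>0$ let
\[
\|f\|_s=\sup\{|\langle h,f\rangle| : h\text{ polynomial},\ M(h,s)\le1\}\in[0,\infty].
\]
This is a non-increasing function of $s$. By the Hahn--Banach and Riesz theorems, $\|f\|_s$ is the least total variation of a measure $\nu$ on $B_s$ such that $f=\int e_\lambda\,d\nu(\lambda)$. When it is finite, the formula $\langle h,f\rangle=\int h\,d\nu$ extends the pairing to entire $h$. Then $\langle h,T^nf\rangle=\langle h\Phi^n,f\rangle$ and
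\begin{equation}\label{basic}
|\langle h,f\rangle|\le M(h,s)\|f\|_s,\qquad M(f,r)\le\|f\|_se^{sr},\qquad \|T^nf\|_s\le M(\Phi,s)^n\|f\|_s .
\end{equation}

\begin{lemma}\label{norms}
For $0\le a<s$ we have, with constants depending only on $d$,
\begin{equation}\label{conv}
\|f\|_s\le C\sum_{j\ge0}(j+1)^de^{-j}M(f,j/s)\le C\Big(1-\frac as\Big)^{-d-1}\sup_{r\ge0}M(f,r)e^{-ar}.
\end{equation}
In particular $\|P\|_s=O(s^{-\deg P})$ as $s\to0$ for a polynomial $P$. Moreover, if $\|f\|_1<\infty$ and $\theta>1$, then $\|T^nf\|_{n^\theta}$ is bounded on the set $\{n\ge1: M(T^nf,1)\le1\}$.
\end{lemma}

\begin{proof}
Let $h_j$ and $f_j$ be the homogeneous parts of degree $j$. Integrating against the normalized measure of the unit sphere, we have
\[
\langle h,f\rangle=\sum_j\frac{(j+d-1)!}{(d-1)!}\int h_j(\bar\xi)f_j(\xi)\,d\xi .
\]
If $M(h,s)\le1$, Cauchy's estimates give $|h_j|\le s^{-j}$ and $|f_j|\le (s/j)^jM(f,j/s)$ on the sphere, with $(s/j)^j=1$ for $j=0$. Stirling's formula gives the first inequality in \eqref{conv}, and the second one follows by summation. For the last assertion, apply the first inequality to $T^nf$ with $s=n^\theta$. If $j\le n^\theta$, then $M(T^nf,j/s)\le1$. If $j>n^\theta$ and $n$ is large, then $M(T^nf,j/s)\le\|f\|_1M(\Phi,1)^ne^{j/s}\le e^{j/2}$.
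\end{proof}

\begin{lemma}\label{dens}
Let $0\le\gamma\le1$ and $I_n=[n,n+n^{1-\gamma}]$. Then $\overline d_{\beta^\gamma}(A)>0$ if and only if $\limsup_n n^{\gamma-1}\#(A\cap I_n)>0$.
\end{lemma}

\begin{proof}
The weight $e^{l^\gamma}$ varies by a factor at most $e$ on $I_n$, and the total weights of $I_n$ and of $[1,n]$ are both comparable to $n^{1-\gamma}e^{n^\gamma}$. So the condition is sufficient. If it fails, cut $\mathbb N$ into consecutive windows of the form $I_n$. The proportion of the weight of a window carried by $A$ tends to $0$, and hence $\overline d_{\beta^\gamma}(A)=0$.
\end{proof}

Fix $b>\max(1,\tau_0)$. Let $\mathcal G$ be the span of the $e_\lambda$ such that $\lambda\in B_b$ and $\Phi(\lambda)$ is a root of unity. Every $g\in\mathcal G$ is periodic for $T$ and satisfies $\|g\|_b<\infty$. As in \cite{GS}, $\mathcal G$ is dense. Indeed, let $|\Phi(\lambda_0)|=1$ with $|\lambda_0|<b$. These $\lambda$ accumulate at $\lambda_0$ on each complex line through $\lambda_0$ on which $\Phi$ is not constant, so a functional annihilating $\mathcal G$ annihilates every $e_\lambda$. We shall produce visits by following periodic orbits for a long time, in the spirit of \cite{GMM}.

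Let $0<\gamma,\delta\le1$. We say that a continuous function $\omega:[0,\infty)\to[0,\infty)$ is \emph{$(\gamma,\delta)$-admissible} if, for every polynomial $P$ and every $g\in\mathcal G$, there are polynomials $Q_n$, indexed by an infinite set of integers, such that for every $R>0$
\[
\sup_{r\ge0}M(Q_n,r)e^{-\omega(r)}\to0\qquad\text{and}\qquad\max_{0\le l\le\delta n^{1-\gamma}}M\big(T^{n+l}(P+Q_n)-T^lg,R\big)\to0 .
\]

\begin{lemma}\label{glue}
If $\omega_1\ge\omega_2\ge\cdots$ are $(\gamma,\delta)$-admissible, there are a $\Ug$-frequently hypercyclic function $f$ and polynomials $P_j$ such that $M(f-P_j,r)\le e^{\omega_j(r)}$ for all $j$ and $r$.
\end{lemma}

\begin{proof}
Let $(g_j)$ be a dense sequence in $\mathcal G$ in which each term occurs infinitely often. Start with $P_0=0$ and $n_0=1$. Choose successively $n_j>n_{j-1}$ and polynomials $P_j=P_{j-1}+Q_j$ such that $M(Q_j,r)\le2^{-j}e^{\omega_j(r)}$ and
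\[
M(T^lQ_j,j)\le2^{-j}\quad(l\le2n_{j-1}),\qquad M(T^{n_j+l}P_j-T^lg_j,j)\le2^{-j}\quad(l\le\delta n_j^{1-\gamma}).
\]
Then $f=\sum Q_j$ satisfies $M(T^{n_j+l}f-g_j,j)\le2^{1-j}$ for every multiple $l\in[0,\delta n_j^{1-\gamma}]$ of the period of $g_j$. Lemma \ref{dens} concludes the proof.
\end{proof}

The polynomials $Q_n$ will come from the next two lemmas, in which $|\Phi(0)|\ge1$. For $0<2s\le t$, let $\mathcal K(n,s,t)$ be the set of polynomials $h$ such that
\[
M(h\Phi^n,s)\le1\qquad\text{and}\qquad M(h,t)\le1 .
\]

\begin{lemma}\label{block}
Let $G$ be entire, with $|\langle h,G\rangle|\le\eps$ for all $h\in\mathcal K(n,s,t)$. Put $J=\lceil n\log M(\Phi,2s)/\log2\rceil$. There is a polynomial $Q$ such that, for all $r,u>0$,
\[
\|T^nQ-G\|_t\le\eps,\qquad M(Q,r)\le\eps\sum_{j=0}^J\frac{(sr)^j}{j!},\qquad\|Q\|_u\le\eps\sum_{j=0}^J\Big(\frac su\Big)^j .
\]
\end{lemma}

\begin{proof}
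Embed the polynomials in $C(B_s)\oplus_\infty C(B_t)$ by $h\mapsto(h\Phi^n,h)$. The Hahn--Banach theorem gives measures $\nu$ on $B_s$ and $\nu'$ on $B_t$ with $\|\nu\|+\|\nu'\|\le\eps$ and $\langle h,G\rangle=\int h\Phi^nd\nu+\int h\,d\nu'$. Thus $F=\int e_\lambda\,d\nu$ satisfies $\|T^nF-G\|_t\le\|\nu'\|$. Let $Q$ be the Taylor polynomial of $F$ of degree $J$. The bound for $M(Q,r)$ is immediate. We have $\langle h,Q\rangle=\sum_{j\le J}\int h_j\,d\nu$, and $|h_j|\le(s/u)^jM(h,u)$ on $B_s$. This gives the bound for $\|Q\|_u$, and likewise $\|F-Q\|_{2s}\le2^{-J}\|\nu\|$. By \eqref{basic} and the choice of $J$, we get $\|T^n(F-Q)\|_t\le\|\nu\|$.
\end{proof}

\begin{lemma}\label{three}
There are $c_0,\eta,s_0\in(0,1)$ such that, for $s\le s_0$, $t\ge4b$ and $h\in\mathcal K(n,s,t)$,
\[
\log M(h,b)\le-n(\kappa+c_0s^k)\,\frac{\log\big(3t/(8b)\big)}{\log\big(3t/(4\eta s)\big)} .
\]
\end{lemma}

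\begin{proof}
The function $\re\Psi$ is positive on some closed ball of radius $\eta$ contained in $B_1$. By \eqref{Psi}, for small $s$ the ball $B_s$ contains a ball of radius $\eta s$ on which $\log|\Phi|\ge\kappa+c_0s^k$, and hence $\log|h|\le-n(\kappa+c_0s^k)$. The concentric ball of radius $2b$ contains $B_b$, and that of radius $3t/4$ lies in $B_t$. Apply Hadamard's three circles theorem on the complex lines through their center.
\end{proof}

\subsection{Expanding symbols}
For an expanding symbol we set
\[
\Sigma(f)=\limsup_{r\to\infty}\frac{(\log r)^{1/k}}{r}\log M(f,r),\qquad
\sigma=\Big(\frac{\kappa}{2k\psi}\Big)^{1/k},\qquad
\sigma_\gamma=\sigma\max\Big(1,\frac\mu\gamma\Big)^{1/k},
\]
where $\mu=\liminf_{r\to\infty}\log\log M(\Phi,r)/\log r\in[0,1]$ is the lower order of $\Phi$. Note that $\sigma_1=\sigma$. We give the construction for all $\gamma$ at once.

\begin{proposition}\label{upper}
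Let $\Phi$ be expanding and $0<\gamma\le1$. There is a $\Ug$-frequently hypercyclic function $f$ with $\Sigma(f)\le\sigma_\gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{glue}, it suffices to show that $\omega(r)=\sigma''r(\log(e+r))^{-1/k}$ is $(\gamma,1)$-admissible for every $\sigma''>\sigma_\gamma$. Choose $\sigma'\in(\sigma_\gamma,\sigma'')$, then $\theta\in(0,1)$ with $\theta\mu<\gamma$ and $\theta\sigma'^k>\sigma^k$. Put
\[
s=\frac{\sigma'}{(\log n)^{1/k}},\qquad t=n^\theta,\qquad m=\frac{n\kappa}{\log(t/s)}\sim\frac{n\kappa}{\theta\log n}.
\]
Then $ns^k/m\to x:=\theta\sigma'^k/\kappa$, and $2k\psi x>1$. Since $\theta\mu<\gamma$, we can let $n$ tend to infinity along a sequence on which
\begin{equation}\label{seq}
n^{1-\gamma}\log M(\Phi,t)=o(m).
\end{equation}

We claim that there is $c>0$ such that, for large $n$ and all $h\in\mathcal K(n,s,t)$,
\begin{equation}\label{claim}
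M(h,b)\le e^{-cm}\qquad\text{and}\qquad M(h\Phi^n,s/2)\le e^{-cm}.
\end{equation}
The first bound follows from Lemma \ref{three}. For the second, fix a unit vector $\xi$ and consider $\log|h(sw\xi)|$ on the annulus $1\le|w|\le t/s$. It is non-positive on the outer circle, and at most $-n\kappa-ns^k\re(\Psi(\xi)w^k)+o(m)$ on the inner one. The maximum principle gives
\[
\log|h(sw\xi)|\le-n\kappa+m\log|w|-ns^k\re\big(\overline{\Psi(\xi)}w^{-k}\big)+o(m),
\]
uniformly in $w$, $\xi$ and $h$. Hence the subharmonic function $v(\zeta)=m^{-1}\log|(h\Phi^n)(s\zeta)|$, which is non-positive on $B_1$, satisfies
\[
v(\rho\xi)\le\log\rho+x(\rho^k-\rho^{-k})\re\Psi(\xi)+o(1),\qquad 1\le\rho\le2 .
\]
Take a unit vector $\xi_0$ with $\Psi(\xi_0)=-\psi$. Since $\rho^k-\rho^{-k}\ge2k\log\rho$ and $2k\psi x>1$, there is $c'>0$ such that $v(\rho\xi)\le-c'\log\rho+o(1)$ for $\xi$ near $\xi_0$. Let $\Omega$ be the union of the open unit ball and a small open ball around $\xi_0$. Then $v\le o(1)$ on $\Omega$, and $v$ is below a negative constant on a fixed ball contained in $\Omega$. As $\Omega$ is connected, the two constants theorem yields $v\le-c$ on $B_{1/2}$. This proves \eqref{claim}.

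Now let $P$ be a polynomial and $g\in\mathcal G$. For $h\in\mathcal K(n,s,t)$ and large $n$,
\[
|\langle h,g-T^nP\rangle|\le e^{-cm}\big(\|g\|_b+\|P\|_{s/2}\big)\le e^{-cm/2}.
\]
Let $Q_n$ be given by Lemma \ref{block} with $G=g-T^nP$ and $\eps=e^{-cm/2}$. By \eqref{seq} and $t=o(m)$,
\[
\max_{l\le n^{1-\gamma}}M\big(T^{n+l}(P+Q_n)-T^lg,R\big)\le e^{-cm/2}M(\Phi,t)^{n^{1-\gamma}}e^{tR}\to0 .
\]
Finally, fix $a>1$ with $a\sigma'^k<\sigma''^k$ and let $n$ be large. If $r\le n^a$, then $sr\le\omega(r)$. If $r>n^a$, then $J\le Cn\le Cr^{1/a}$, so that $\sum_{j\le J}(sr)^j/j!\le er^J\le e^{\omega(r)}$. Thus $M(Q_n,r)\le e^{-cm/2}e^{\omega(r)}$ for all $r$.
\end{proof}

The converse rests on weighted polynomial approximation. The threshold $2$ in the next lemma is due to Pritsker and Varga \cite{PV}. We prove the form that we need.

\begin{lemma}\label{PV}
For each $y>2$ there is $c>0$ such that, for all large real $N$, some polynomial $p$ of degree at most $yN$ satisfies $|1-e^wp(w)|\le e^{-cN}$ for $|w|\le N$.
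\end{lemma}

\begin{proof}
Put $x=1/y$ and $m=\lfloor yN\rfloor$. Take monic polynomials $\Pi_m$ of degree $m$ with zeros on the unit circle, whose normalized counting measures converge to the probability measure $(1+2x\cos\vartheta)\,d\vartheta/2\pi$. The potential of this measure at a point $|\zeta|>1$ is $\log|\zeta|-x\re(1/\zeta)$. So, locally uniformly for $|\zeta|>1$,
\[
m^{-1}\log|\Pi_m(\zeta)e^{N\zeta}|\to U(\zeta):=\log|\zeta|+x\re(\zeta-1/\zeta).
\]
The function $U$ vanishes on the unit circle, where its radial derivative is at least $1-2x>0$. Hence there are $1<\rho_1<\rho_2$ with $\max_{|\zeta|=\rho_1}U<\min_{|\zeta|=\rho_2}U$. Let $p(N\zeta)$ be the polynomial of degree less than $m$ interpolating $e^{-N\zeta}$ at the zeros of $\Pi_m$. By Hermite's formula,
\[
1-e^{N\zeta}p(N\zeta)=\frac1{2\pi i}\int_{|\xi|=\rho_2}\frac{\Pi_m(\zeta)e^{N\zeta}}{\Pi_m(\xi)e^{N\xi}}\,\frac{d\xi}{\xi-\zeta}.
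\]
This is exponentially small for $|\zeta|=\rho_1$, hence for $|\zeta|\le1$.
\end{proof}

\begin{proposition}\label{lower}
Let $\Phi$ be expanding and $\theta>0$. If $f\ne0$ and $\Sigma(f)<\sigma\theta^{-1/k}$, then
\[
\liminf_{n\to\infty}\frac1n\log\|T^nf\|_{n^\theta}>0 .
\]
\end{proposition}

\begin{proof}
Choose $\Sigma(f)<\sigma''<\sigma'<\sigma\theta^{-1/k}$, and put $s=\sigma'(\log n)^{-1/k}$ and $N=\psi ns^k\asymp n/\log n$. There is $a<1$ such that, for large $n$, we have $\log M(f,r)\le\sigma''r(\log n)^{-1/k}$ whenever $r\ge n^a$. By \eqref{conv},
\begin{equation}\label{fs}
\log\|f\|_s\le n^a+C=o(N).
\end{equation}
Since $2k\psi\theta\sigma'^k<\kappa$, we can fix $y>2$ and $\eps>0$ with $\kappa':=\kappa-(ky+\eps)\psi\theta\sigma'^k>0$.

Let $p$ be given by Lemma \ref{PV}, and note that $|n\Psi|\le N$ on $B_s$. The function $E=\Phi(0)^ne^{n\Psi}\Phi^{-n}$ is holomorphic near $B_{2s}$, where $\log|E|=O(ns^{k+1})=o(N)$. Its Taylor polynomial $q$ of degree $\lfloor\eps N\rfloor$ therefore satisfies $|q/E-1|\le2^{-\eps N}e^{o(N)}$ on $B_s$. The polynomial $h=\Phi(0)^{-n}p(n\Psi)\,q$ has degree at most $(ky+\eps)N$, and for some $c>0$
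\[
M(1-h\Phi^n,s)\le e^{-cN}.
\]
In particular $\log M(h,s)\le-n\kappa+O(N)$. Using $M(h,t)\le(t/s)^{\deg h}M(h,s)$ for $t\ge s$, we get
\[
\log M(h,n^\theta)\le-n\kappa+(ky+\eps)N\theta\log n+o(n)=-\kappa'n+o(n).
\]
Take a monomial $\lambda^\alpha$ with $\langle\lambda^\alpha,f\rangle\ne0$ and write
\[
\langle\lambda^\alpha,f\rangle=\langle\lambda^\alpha(1-h\Phi^n),f\rangle+\langle\lambda^\alpha h,T^nf\rangle .
\]
The first term on the right tends to $0$ by \eqref{fs}. It follows that $\|T^nf\|_{n^\theta}\ge e^{\kappa'n-o(n)}$.
\end{proof}

\subsection{The optimal growth}
We need two facts about the case $|\Phi(0)|<1$. First, let $|\lambda_0|=\tau$ and $|\Phi(\lambda_0)|=1$. The non-constant function $w\mapsto\Phi(w\lambda_0)$ attains its maximum modulus over the closed unit disc at $w=1$, so its derivative there is not zero by Hopf's lemma. Hence
\begin{equation}\label{shift}
\widetilde\Phi=\Phi(\lambda_0+\cdot)\ \text{ is neutral with }k=1,\qquad\text{and}\qquad T(e_{\lambda_0}g)=e_{\lambda_0}\widetilde\Phi(D)g .
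\end{equation}
Multiplication by $e_{\lambda_0}$ is an automorphism of $H(\C^d)$ that increases $\log M(\cdot,r)$ by at most $\tau r$. So each existence statement for contracting symbols follows from the neutral case. The second fact is the following.

\begin{lemma}\label{loj}
Let $\Phi$ be contracting. There are $C,p\ge1$ such that, for $0<s\le1$ and $\lambda\in B_{\tau+s}$, we have $|\Phi(\lambda)|\le e^{Cs}$, and either $|\Phi(\lambda)|\le e^{-2s}$ or $\dist(\Phi(\lambda),W)\le Cs^{1/p}$.
\end{lemma}

\begin{proof}
On $B_\tau$, the real analytic function $\prod_{w\in W}|\Phi-w|^2$ vanishes wherever $1-|\Phi|^2$ does. By {\L}ojasiewicz's inequality \cite{BiMi}, a power of the first is bounded on $B_\tau$ by a multiple of the second. Thus $\dist(\Phi,W)^p\le C(1-|\Phi|)$ on $B_\tau$. It remains to compare $\lambda$ with the nearest point of $B_\tau$, which changes $\Phi$ by $O(s)$.
\end{proof}

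\begin{theorem}\label{thmHC}\leavevmode
\begin{enumerate}
\item If $\Phi$ is expanding, then the minimum of $\Sigma(f)$ over all hypercyclic functions $f$ exists and equals $\sigma=\big(\kappa/(2k\psi)\big)^{1/k}$.
\item If $\Phi$ is neutral or contracting, then for every $\varphi$ there is a hypercyclic function with $M(f,r)\le r^{\varphi(r)}e^{\tau r}$ for $r\ge1$. No hypercyclic function satisfies $M(f,r)=O(r^Ke^{\tau r})$ with a constant $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Proposition \ref{upper} with $\gamma=1$ gives a hypercyclic function with $\Sigma(f)\le\sigma$. Suppose that $f\ne0$ and $\Sigma(f)<\sigma$. Then $\|f\|_1<\infty$, and Proposition \ref{lower} applies with some $\theta>1$. By Lemma \ref{norms}, $M(T^nf,1)\le1$ holds for only finitely many $n$, so $f$ is not hypercyclic.

(2) \emph{Existence.} We may assume that $\Phi$ is neutral. Choose a decreasing sequence $v_j>0$ with $v_jr^j\le r^{\varphi(r)}$ for $r\ge1$. Let $X$ be the Banach space of entire functions with
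\[
\|f\|_X=\sum_\alpha|\partial^\alpha f(0)|/v_{|\alpha|}<\infty .
\]
Then $M(f,r)\le\|f\|_Xr^{\varphi(r)}$. The partial derivatives are contractions of $X$, so $T$ is bounded on $X$. Each polynomial is annihilated by a power of $A=T-\Phi(0)$. Moreover $A$ maps the polynomials onto themselves, since its transpose is the multiplication by a non-zero formal power series, which is injective. Hence $\bigcup_n(\ker A^n\cap\operatorname{ran}A^n)$ is dense in $X$. Since $|\Phi(0)|=1$, this implies that $T$ is mixing on $X$, by a theorem of Grivaux and Shkarin \cite[Theorem 2.2]{BM}. A hypercyclic vector of norm one in $X$ is the function we want.

\emph{Non-existence.} In the neutral case $f$ would be a polynomial. In the contracting case we may take $K\ge0$, and \eqref{conv} gives $\|f\|_{\tau+1/n}\le Cn^{K+d+1}$. Let $R=\prod_{w\in W}(\Phi-w)^j$. Lemma \ref{loj} with $s=1/n$ shows that $|\Phi|^n\le C$ on $B_{\tau+1/n}$. With $s=n^{-1/2}$ it shows that, at each point of this ball, $|\Phi|^n\le e^{-2\sqrt n}$ or $|R|\le Cn^{-j/(2p)}$. For $j$ large we obtain $R(D)T^nf(0)=\langle R\Phi^n,f\rangle\to0$. Since $g\mapsto R(D)g(0)$ is a non-zero continuous functional, $f$ is not hypercyclic.
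\end{proof}

\section{Growth of frequently and $\mathcal U$-frequently hypercyclic functions}\label{sFHC}

We start with an obstruction that will also serve in Section \ref{sPath}. The idea of interpolating an orbit by a function that cannot oscillate often comes from Shkarin \cite{Sh2}; see also \cite{BeMu}. We need a quantitative version with several frequencies.

\begin{lemma}\label{logder}
Let $q\ge1$ and $\chi>0$. For a complex polynomial $P$ of degree less than $m$, the inequality $|P'|\le\chi|P|$ holds on $[l,l+q]$ for all but at most $C(q,\chi)m$ integers $l$.
\end{lemma}

\begin{proof}
Assume $P\ne0$. On the real line, the imaginary part of $P'/P$ has $L^1$-norm at most $\pi m$. Its real part is the Hilbert transform of a positive measure of mass at most $\pi m$, made of Poisson kernels and point masses. By Kolmogorov's weak type inequality, the set $\{x\in\mathbb R:|P'(x)|>\chi|P(x)|\}$ has measure at most $Cm/\chi$. It has at most $m$ components, because it is defined by a real polynomial inequality of degree less than $2m$. The lemma follows.
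\end{proof}

\begin{proposition}\label{obst}
Assume that $\Phi$ is not of MacLane type. There is a non-empty open set $U\subset H(\C^d)$ such that for each $\delta>0$ there is $c>0$ with the following property. If $L\ge1/c$, $0<s\le c$, $N=ns^k\ge1/c$, and
\[
\log\|f\|_{\tau+s}\le N,\qquad n\kappa+N\le cL\log(1/s),
\]
then $\#\big(N(f,U)\cap[n,n+L]\big)<\delta L$.
\end{proposition}

\begin{proof}
Write $W=\{w_1,\dots,w_q\}$. The vectors $v_i=(1,w_i,\dots,w_i^q)$ form a basis of a hyperplane $Y$ of $\C^{q+1}$. Take a unit vector $v$ orthogonal to $Y$ and put
\[
U=\big\{g:\ \big|(T^jg(0))_{0\le j\le q}-v\big|<1/8\big\}.
\]
This set is not empty, because the vectors $(\Phi(\lambda)^j)_{0\le j\le q}$ span $\C^{q+1}$. Below, $C$ depends only on $\Phi$. We shall choose $\eps\in(0,1)$ in terms of $\delta$, and then $c$.

Represent $f$ by a measure $\nu$ on $B_{\tau+s}$ with $\|\nu\|\le e^N$. On this ball $|\Phi|^n\le e^{n\kappa+CN}$. At each of its points, either $|\Phi|\le e^{-2s^k}$, or $\Phi=w_ie^{\phi}$ for some $i$, with $|\phi|\le Cs^{1/p}$. This is Lemma \ref{loj} in the contracting case, and follows from \eqref{Psi} with $p=1$ otherwise. Splitting $\Phi^n\nu$ accordingly, we get measures $\nu_i$ such that, for all $l\ge0$,
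\[
\Big|T^{n+l}f(0)-\sum_iw_i^l\int e^{l\phi}\,d\nu_i\Big|\le e^{-N},\qquad\sum_i\|\nu_i\|\le e^{C(n\kappa+N)}\le s^{-CcL}.
\]
Let $m=\lceil\eps L\rceil$ and $P_i(x)=\sum_{j<m}\frac{x^j}{j!}\int\phi^j\,d\nu_i$. For $0\le l\le2L$ and $c$ small, Taylor's formula gives
\[
\Big|T^{n+l}f(0)-\sum_iw_i^lP_i(l)\Big|\le e^{-N}+C^Ls^{-CcL}\big(Cs^{1/p}/\eps\big)^{\eps L}.
\]
For fixed $\eps$, the right-hand side is less than $1/(8\sqrt{q+1})$ once $c$ is small enough. We may also assume $L\ge q$. So if $0\le l\le L$ and $T^{n+l}f\in U$, the vector
\[
y=\Big(\sum_iw_i^{l+j}P_i(l+j)\Big)_{0\le j\le q}
\]
satisfies $|y-v|\le1/4$, and therefore $\dist(y,Y)>|y|/2$.

Suppose on the other hand that $|P_i'|\le\chi|P_i|$ on $[l,l+q]$ for all $i$. Then $|P_i(l+j)-P_i(l)|\le(e^{q\chi}-1)|P_i(l)|$ for $j\le q$. Put $y^*=\sum_iw_i^lP_i(l)v_i\in Y$. As the $v_i$ are independent, we get $|y-y^*|\le|y^*|/3$ for a suitable $\chi$ depending only on $W$. This implies $\dist(y,Y)\le|y|/2$, so $l$ is not a visit. By Lemma \ref{logder} the number of visits is at most $C(\eps L+1)$, which is less than $\delta L$ for small $\eps$ and $c$.
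\end{proof}

\begin{theorem}\label{thmFHC}
For every $\eps>0$, the operator $T$ has a frequently hypercyclic function of exponential type at most $\tau+\eps$. If $\Phi$ is not of MacLane type, it has no $\mathcal U$-frequently hypercyclic function of exponential type at most $\tau$.
\end{theorem}

\begin{proof}
\emph{Non-existence.} Let $f$ have type at most $\tau$, so that $\|f\|_{\tau+s}<\infty$ for all $s>0$. Given $\delta$, take $c$ as in Proposition \ref{obst} and fix $s\le c$ with $\kappa+s^k\le c\log(1/s)$. The proposition applies with $L=n$ for all large $n$. By Lemma \ref{dens}, $N(f,U)$ has upper density zero.

\emph{Existence.} By \eqref{shift} we may assume $|\Phi(0)|\ge1$. Fix $s\le\min(s_0,\eps)$ and put $c=c_0s^k/4$. By Lemma \ref{three} we can fix $t$ so large that $M(h,b)\le e^{-n(\kappa+3c)}$ for all $n$ and all $h\in\mathcal K(n,s,t)$. Fix also $u\in(0,s)$ with $\log M(\Phi,u)\le\kappa+c$. For such $h$, for $g\in\mathcal G$ and for any polynomial $P$, we then have
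\begin{equation}\label{fhc}
|\langle h,g-T^nP\rangle|\le e^{-2cn}\big(\|g\|_b+\|P\|_u\big).
\end{equation}

Let $n_j=K^j$, where $K$ is a large integer, and let $(G_i)_{i\ge0}$ be dense in $\mathcal G$. We distribute the targets as in \cite{DS,MM}. If $j$ is an odd multiple of $2^i$, we set $g_j=G_i$ when $\|G_i\|_b\le\frac12e^{cn_j}$, and $g_j=0$ otherwise.

Put $P_0=0$ and suppose that $\|P_{j-1}\|_u\le\frac12e^{cn_j}$. By \eqref{fhc} and Lemma \ref{block}, there is a polynomial $Q_j$ such that $P_j=P_{j-1}+Q_j$ satisfies $\|T^{n_j}P_j-g_j\|_t\le e^{-cn_j}$, and
\[
M(Q_j,r)\le e^{-cn_j}e^{sr},\qquad\|Q_j\|_t\le2e^{-cn_j},\qquad\|Q_j\|_u\le e^{Cn_j},
\]
with $C$ independent of $K$. Hence $\|P_j\|_u\le je^{Cn_j}\le\frac12e^{cn_{j+1}}$ if $cK\ge C+2$, and the induction goes on.

The function $f=\sum Q_j$ has type at most $s$. Choose $\delta\in(0,1)$ with $\delta\log M(\Phi,t)<c$, and assume that $cK>2\log M(\Phi,t)$. For $0\le l\le\delta n_j$,
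\[
\|T^{n_j+l}f-T^lg_j\|_t\le M(\Phi,t)^{\delta n_j}e^{-cn_j}+2M(\Phi,t)^{2n_j}\sum_{i>j}e^{-cn_i},
\]
which tends to $0$ as $j\to\infty$. Let $V$ be a neighborhood of $G_i$ and let $p_i$ be the period of $G_i$. For all large $j$ in an arithmetic progression, $N(f,V)$ has at least $\delta n_j/p_i$ elements in $[n_j,2n_j]$. These $n_j$ form a geometric progression, so $N(f,V)$ has positive lower density.
\end{proof}

For the remaining symbols the critical type is attained. Here the classical method of smooth eigenvector fields \cite{BG,BoGE} is enough.

\begin{theorem}\label{thmM}
Let $\Phi$ be of MacLane type. For every $\varphi$ there is a frequently hypercyclic function with $M(f,r)\le r^{\varphi(r)}e^{\tau r}$ for $r\ge1$. No hypercyclic function satisfies $M(f,r)=O(r^{-d-2}e^{\tau r})$.
\end{theorem}

\begin{proof}
The last bound gives $\|f\|_\tau<\infty$ by \eqref{conv}, and then the orbit of $f$ is bounded by \eqref{basic}.

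The compact real analytic set $Z=\{|\lambda|=\tau,\ |\Phi(\lambda)|=1\}$ is a finite union of connected analytic manifolds \cite{BiMi}, and $\Phi$ is non-constant on one of them. So there is a smooth arc $\lambda(\vartheta)\in Z$, with $\vartheta$ in an open interval $I$, such that $\Phi(\lambda(\vartheta))=e^{i\vartheta}$. By \eqref{shift} the differential of $\Phi$ does not vanish on $Z$. After shrinking $I$, we find a holomorphic chart $\Lambda(w,y)$, defined on a polydisc of $\C\times\C^{d-1}$, with $\Phi(\Lambda(w,y))=w$ and $\lambda(\vartheta)=\Lambda(e^{i\vartheta},y(\vartheta))$. For a multi-index $\alpha$, $\chi\in C_c^\infty(I)$ and $n\in\mathbb Z$, set
\[
E_\alpha(\vartheta)=\partial_y^\alpha e_{\Lambda(e^{i\vartheta},y)}\big|_{y=y(\vartheta)},\qquad x_n=\int e^{in\vartheta}\chi(\vartheta)E_\alpha(\vartheta)\,d\vartheta .
\]
Then $Tx_n=x_{n+1}$. The function $E_\alpha(\vartheta)$ is the product of $e_{\lambda(\vartheta)}$ by a polynomial whose coefficients are smooth in $\vartheta$. Two integrations by parts give $\|x_n\|_X=O(n^{-2})$, where now $\|f\|_X=\sup_{r\ge1}M(f,r)r^{-\varphi(r)}e^{-\tau r}$.

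The functions $x_0$ span a dense subspace of $H(\C^d)$. Indeed, suppose that a functional $\ell$ annihilates them all, and put $F(\lambda)=\ell(e_\lambda)$. All the $y$-derivatives of $F\circ\Lambda$ vanish at $(e^{i\vartheta},y(\vartheta))$. Hence $F\circ\Lambda(e^{i\vartheta},\cdot)=0$ for $\vartheta\in I$, and $F=0$.

Take finite combinations $(x_n^{(j)})_{n\in\mathbb Z}$, $j\ge1$, of these sequences such that the $x_0^{(j)}$ are dense. Choose increasing integers $N_j$ with $\sum_{|n|\ge N_j}\|x_n^{(i)}\|_X\le4^{-j}$ for $i\le j$. By \cite[Lemma 6.19]{BM} there are disjoint sets of integers $A_j\subset[N_j,\infty)$ of positive lower density such that $|n-n'|\ge N_i+N_j$ for distinct $n\in A_i$ and $n'\in A_j$. Then $f=\sum_j\sum_{n\in A_j}x^{(j)}_{-n}$ satisfies $\|f\|_X\le1$, and $\|T^nf-x_0^{(j)}\|_X\le(j+1)4^{-j}$ for $n\in A_j$.
\end{proof}

\section{From $\mathcal U$-frequent hypercyclicity to hypercyclicity}\label{sPath}

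Let $0<\gamma<1$. For neutral and contracting symbols we set
\[
k_\gamma=k(1-\gamma)+\gamma,\qquad \omega_\gamma(r)=\big(r^{k(1-\gamma)}\log(e+r)\big)^{1/k_\gamma}.
\]
The exponent $\rho=k(1-\gamma)/k_\gamma$ decreases continuously from $1$ to $0$ as $\gamma$ goes from $0$ to $1$. For $x\ge1$ and $r>0$ we have
\begin{equation}\label{reg}
x^\rho\le\omega_\gamma(xr)/\omega_\gamma(r)\le x^\rho(1+\log x)^{1/k_\gamma}\le Cx .
\end{equation}
The lower and the upper estimates use the same parameters. Given $a>0$, put
\[
L=n^{1-\gamma},\qquad N=aL\log n,\qquad s=(N/n)^{1/k},\qquad r_n=N/s .
\]
Since $r_n^k=nN^{k-1}$, we find, as $n\to\infty$,
\begin{equation}\label{par}
\log\frac1s\sim\frac\gamma k\log n,\qquad \log r_n\sim\frac{k_\gamma}k\log n,\qquad N\sim\Big(\frac{ka}{k_\gamma}\Big)^{1/k_\gamma}\omega_\gamma(r_n).
\end{equation}

\begin{theorem}\label{thmPath}
Let $0<\gamma<1$.
\begin{enumerate}
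\item If $\Phi$ is expanding, every $\Ug$-frequently hypercyclic function satisfies $\Sigma(f)\ge\sigma$, and there is one with $\Sigma(f)\le\sigma_\gamma\le\sigma\gamma^{-1/k}$.
\item If $\Phi$ is neutral or contracting, every $\Ug$-frequently hypercyclic function satisfies
\[
\limsup_{r\to\infty}\frac{\log M(f,r)-\tau r}{\omega_\gamma(r)}>0 .
\]
For each $\eps>0$ there is one for which this upper limit is at most $\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem \ref{thmHC} and Proposition \ref{upper}. We prove (2).

\emph{Lower estimate.} Suppose that $f$ is entire and that the upper limit is not positive. Let $\delta>0$, take $U$ and $c$ from Proposition \ref{obst}, and fix $a<c\gamma/k$. Then $N\le cL\log(1/s)$ for large $n$. By \eqref{reg} and \eqref{par}, $\omega_\gamma(r)\le C_a\max(N,sr)$ for all $r$, with $C_a$ independent of $n$. Our assumption therefore gives
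\[
\log M(f,r)\le\tau r+\frac{\omega_\gamma(r)}{2C_a}+C\le\Big(\tau+\frac s2\Big)r+\frac N2+C .
\]
By \eqref{conv}, $\log\|f\|_{\tau+s}\le N/2+O(\log n)\le N$. So $N(f,U)$ has fewer than $\delta n^{1-\gamma}$ elements in $I_n$ for all large $n$. As $\delta$ is arbitrary, Lemma \ref{dens} gives $\overline d_{\beta^\gamma}(N(f,U))=0$.

\emph{Construction.} By \eqref{shift} we may assume that $\Phi$ is neutral. By Lemma \ref{glue} it suffices to show that $\eps\omega_\gamma$ is $(\gamma,\delta)$-admissible for some $\delta$. Take $t=4b$. Lemma \ref{three} and \eqref{par} give $M(h,b)\le e^{-c_1aL}$ for large $n$ and $h\in\mathcal K(n,s,t)$, where $c_1=c_0\log(3/2)$. Let $P$ be a polynomial and $g\in\mathcal G$. We have
\[
\|T^nP\|_b\le M(\Phi,1/n)^n\|P\|_{1/n}=O(n^{\deg P}),
\]
so $|\langle h,g-T^nP\rangle|\le e^{-c_1aL/2}$ for large $n$. Let $Q_n$ be given by Lemma \ref{block}. If $\delta\in(0,1]$ satisfies $\delta\log M(\Phi,t)\le c_1a/4$, then
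\[
\max_{l\le\delta L}\|T^{n+l}(P+Q_n)-T^lg\|_t\le e^{-c_1aL/4}\to0 .
\]
Here $J\le CN$, by \eqref{Psi}. Since $sr=Nr/r_n$,
\[
\log\sum_{j\le J}\frac{(sr)^j}{j!}\le
\begin{cases}Nr/r_n&\text{if }r\le r_n,\\ N+CN\log(r/r_n)&\text{if }r\ge r_n.\end{cases}
\]
By \eqref{reg} and \eqref{par}, both bounds are at most $CN\omega_\gamma(r)/\omega_\gamma(r_n)\le Ca^{1/k_\gamma}\omega_\gamma(r)$ for large $n$, with $C$ independent of $a$. If $a$ was chosen small enough, we obtain $M(Q_n,r)\le e^{-c_1aL/2}e^{\eps\omega_\gamma(r)}$ for all $r$.
\end{proof}

\section{Optimal constants: the case of expanding symbols}\label{sConst}

The two bounds in Theorem \ref{thmPath}(1) coincide when $\gamma\ge\mu$. When $\gamma<\mu$ we show that, for regular symbols of one variable, the upper one is the true value. A set of positive density may have long gaps, and the following lemma allows us to avoid them.

\begin{lemma}\label{gaps}
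Let $0<\gamma<1$, $\overline d_{\beta^\gamma}(A)>0$, and let $q\ge1$ be an integer. For infinitely many $n$ there are $l\in A$ and $\Delta\asymp n^{1-\gamma}$ such that $[l,l+q\Delta]\subset[n,2n]$ and every $x\in[l,l+q\Delta]$ lies within $\Delta$ of a point of $A\cap[l,x]$.
\end{lemma}

\begin{proof}
There is $\delta>0$ with $\#(A\cap I_n)\ge\delta n^{1-\gamma}$ for infinitely many $n$. Fix $j$ with $(2q/(2q+1))^j<\delta/2$. Divide $I_n$ into $2q+1$ equal closed intervals, and repeat this for $j$ generations. If each interval that is divided had a child missing $A$, we would have $\#(A\cap I_n)\le\delta n^{1-\gamma}/2+(2q)^j$, which is false for large $n$. So all the children of some interval meet $A$. Take $l\in A$ in the first child, and let $\Delta$ be twice the length of a child.
\end{proof}

\begin{theorem}\label{thmConst}
Let $\Phi$ be expanding and $0<\gamma\le1$. Assume that $\gamma\ge\mu$, or that $d=1$ and $\log M(\Phi,r)\asymp r^\mu$ for large $r$. Then the minimum of $\Sigma(f)$ over all $\Ug$-frequently hypercyclic functions is
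\[
\sigma_\gamma=\left(\frac{\log|\Phi(0)|}{2k\psi}\,\max\Big(1,\frac\mu\gamma\Big)\right)^{1/k}.
\]
\end{theorem}

\begin{proof}
Only the lower bound for $d=1$ and $\gamma<\mu$ remains to be proved. Suppose that $f$ is $\Ug$-frequently hypercyclic with $\Sigma(f)<\sigma_\gamma$, and choose $\theta\in(\gamma/\mu,1)$ with $\Sigma(f)<\sigma\theta^{-1/k}$. Put
\[
A=\{l:M(T^lf,1)\le1\},\quad V(r)=\log M(\Phi,r),\quad u_l(r)=\log\|T^lf\|_r,\quad m=\frac n{\log n}.
\]
By \eqref{basic}, $u_{l+i}(r)\le u_l(r)+iV(r)$. The function $u_l$ is convex in $\log r$, by the three circles theorem and the formula
\[
\|g\|_r=\sup_{M(h,1)\le1}\ \max_{|w|=1/r}|\langle h(w\,\cdot),g\rangle| .
\]
By Proposition \ref{lower} and Lemma \ref{norms} there is $\eps>0$ such that, for large $n$ and $l\in A\cap[n,2n]$,
\[
u_l(1)\le Cn,\qquad u_l(n^\theta)\ge2\eps n,\qquad u_l(n^2)\le C .
\]
For these $l$, convexity gives a constant $C_1$ such that
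\begin{equation}\label{slope}
\eps m\log\frac{r'}r\le u_l(r)-u_l(r')\le C_1m\log\frac{r'}r\qquad\text{whenever }n^{\gamma/2}\le r\le r'\le n^\theta .
\end{equation}
We show that the left inequality, used at many times, contradicts the right one.

Fix $C_0\ge4$ with $V(C_0r)>3V(r)$ for large $r$. Let $K\ge8C_0$, with $\eps\log K>2$, be a constant to be chosen at the end. Take an integer $q$ with $qV(r)\ge\eps V(Kr)\log K$ for large $r$. Let $n$, $l$ and $\Delta$ be given by Lemma \ref{gaps}, with $n$ large, and define $r$ by $\Delta V(Kr)=m$. Then $r=n^{\gamma/\mu+o(1)}$, so \eqref{slope} applies on $[r,Kr]$. We claim that
\begin{equation}\label{alli}
u_{l+i}(Kr)\le u_l(r)+2iV(r)-(\eps\log K-1)m\qquad\text{for all }i\ge0 .
\end{equation}
If $i\le q\Delta$, take $l^*\in A\cap[l,l+i]$ within $\Delta$ of $l+i$. Then
\[
u_{l+i}(Kr)\le u_{l^*}(Kr)+m\le u_{l^*}(r)-\eps m\log K+m,
\]
and $u_{l^*}(r)\le u_l(r)+iV(r)$. If $i>q\Delta$, we use $u_{l+i}(Kr)\le u_l(r)+iV(r)$ and $iV(r)\ge\eps m\log K$. This proves \eqref{alli}.

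Represent $f$ by a measure $\nu$ on $B_1$, and consider the Borel transform
\[
G(\zeta)=\sum_{j\ge0}\frac{(T^lf)^{(j)}(0)}{\zeta^{j+1}}=\int\frac{\Phi(\lambda)^l}{\zeta-\lambda}\,d\nu(\lambda),\qquad|\zeta|>1 .
\]
The series shows that $\log|G|\le u_l(r)$ for $|\zeta|\ge2r$. The open set $\{\log|\Phi|>3V(r)\}$ meets the circle $|\zeta|=C_0r$, and its components are unbounded. So it contains an arc $\Gamma$ that lies in the annulus $C_0r\le|\zeta|\le2C_0r$ and joins its two boundary circles. For $\zeta\in\Gamma$, the entire function $h_\zeta(\lambda)=(\Phi(\zeta)-\Phi(\lambda))/(\zeta-\lambda)$ satisfies $\log M(h_\zeta,Kr)\le V(Kr)=o(m)$. Summing a geometric series, we get
\[
G(\zeta)=\sum_{i\ge0}\Phi(\zeta)^{-i-1}\langle h_\zeta,T^{l+i}f\rangle .
\]
By \eqref{alli}, $\log|G|\le u_l(r)-(\eps\log K-2)m$ on $\Gamma$.

By Beurling's projection theorem, the harmonic measure of $\Gamma$ in the exterior of the disc $|\zeta|\le2r$, seen from any point of the circle $|\zeta|=4C_0r$, is at least a constant $c>0$ depending only on $C_0$. Hence $\log|G|\le u_l(r)-c(\eps\log K-2)m$ on that circle. Cauchy's estimates for the coefficients of $G$ now give
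\[
u_l(8C_0r)\le u_l(r)-c(\eps\log K-2)m+\log(8C_0r).
\]
The constants $c$, $\eps$, $C_0$ and $C_1$ do not depend on $K$. Choosing $K$ with $c(\eps\log K-2)>C_1\log(8C_0)$, we contradict \eqref{slope} for large $n$.
\end{proof}

\begin{remark}{\rm
For a polynomial symbol $\mu=0$, so the constant does not depend on $\gamma\in(0,1]$. For instance, the critical size of $\log M(f,r)$ is $r\log2/\log r$ for $2+D$, and $r\sqrt{\log2/(2\log r)}$ for $2+\partial_1^2+\dots+\partial_d^2$. For $\Phi(\lambda)=ae^\lambda$ with $|a|>1$ we have $k=\psi=\mu=1$, which gives the formula stated in the introduction.}
\end{remark}

\noindent\textbf{Concluding remark.} The $L^p$-means on spheres satisfy $M_p(f,r)\le M(f,r)\le Cr^{2d-1}M_1(f,r+1)$ for $r\ge1$. So the rates in Theorems \ref{thmHC}, \ref{thmFHC}, \ref{thmPath} and \ref{thmConst} are also the optimal ones for $M_p$, for every $1\le p\le\infty$. Moreover, applying Theorem \ref{thmHC} to $\Phi(\lambda_0+\cdot)$ gives a hypercyclic function $e_{\lambda_0}g$, with $g$ of type zero, as soon as $|\Phi(\lambda_0)|\ge1$. In one variable, P\'olya's representation shows that $T^nf\to0$ if $|\Phi|<1$ on the conjugate indicator diagram of $f$. Therefore a compact convex set $K\subset\C$ contains the diagram of some hypercyclic function if and only if $\max_K|\Phi|\ge1$.

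\begin{thebibliography}{99}
\bibitem{AG​E} K. Agneessens and K.-G. Grosse-Erdmann, \emph{Rate of growth of random analytic functions, with an application to linear dynamics}, arXiv:2409.04235.
\bibitem{BG} F. Bayart and S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.
\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.
\bibitem{BeMu} H.-P. Beise and J. M\"uller, \emph{Growth of (frequently) hypercyclic entire functions for differential operators}, arXiv:1110.6740.
\bibitem{BeBo} L. Bernal-Gonz\'alez and A. Bonilla, \emph{Exponential type of hypercyclic entire functions}, Arch. Math. 78 (2002), 283--290.
\bibitem{BiMi} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{BBG} O. Blasco, A. Bonilla and K.-G. Grosse-Erdmann, \emph{Rate of growth of frequently hypercyclic functions}, Proc. Edinb. Math. Soc. 53 (2010).
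\bibitem{BoGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{On a theorem of Godefroy and Shapiro}, Integral Equations Operator Theory 56 (2006), 151--162.
\bibitem{CS} K. C. Chan and J. H. Shapiro, \emph{The cyclic behavior of translation operators on Hilbert spaces of entire functions}, Indiana Univ. Math. J. 40 (1991), 1421--1449.
\bibitem{DS} D. Drasin and E. Saksman, \emph{Optimal growth of frequently hypercyclic entire functions}, arXiv:1109.0488.
\bibitem{DR} S. M. Duyos-Ruiz, \emph{On the existence of universal functions}, Soviet Math. Dokl. 27 (1983), 9--13.
\bibitem{GS} G. Godefroy and J. H. Shapiro, \emph{Operators with dense, invariant, cyclic vector manifolds}, J. Funct. Anal. 98 (1991), 229--269.
\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. 269 (2021).
\bibitem{GE} K.-G. Grosse-Erdmann, \emph{On the universal functions of G. R. MacLane}, Complex Variables Theory Appl. 15 (1990), 193--196.
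\bibitem{Mo} A. Mouze, \emph{Growth of entire functions: from frequent hypercyclicity to hypercyclicity for the differentiation operator}, arXiv:2506.12763.
\bibitem{MM} A. Mouze and V. Munnier, \emph{Growth of hypercyclic functions: a continuous path between $\mathcal U$-frequent hypercyclicity and hypercyclicity}, arXiv:2212.03159.
\bibitem{MPS} S. Muro, D. Pinasco and M. Savransky, \emph{Strongly mixing convolution operators on Fr\'echet spaces of holomorphic functions}, arXiv:1311.7671.
\bibitem{PV} I. E. Pritsker and R. S. Varga, \emph{The Szeg\H{o} curve, zero distribution and weighted approximation}, Trans. Amer. Math. Soc. 349 (1997), 4085--4105.
\bibitem{Sh1} S. Shkarin, \emph{On the growth of $D$-universal functions}, Moscow Univ. Math. Bull. 48 (1993), 49--51.
\bibitem{Sh2} S. Shkarin, \emph{On the spectrum of frequently hypercyclic operators}, Proc. Amer. Math. Soc. 137 (2009), 123--134.
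\end{thebibliography}

\end{document}
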